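\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}
\title[A short proof of isoperimetric duality]{A short proof of the duality of strong isoperimetric inequalities on planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh proved that a proper planar graph has a positive vertex isoperimetric constant exactly when its dual does, with no bound on vertex or face degrees. We give a short proof of his theorem, in which the decomposition of a subgraph into polygons and trees is replaced by two applications of the edge bound for bipartite planar graphs. The proof shows that the two constants differ by a factor of at most $4$, and an example shows that this factor is best possible.
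\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the behavior of strong isoperimetric inequalities under planar duality. Our purpose is to give a simple proof of the main theorem of Oh \cite{Oh}, which was motivated by the work of Woess \cite{Woe} on tilings.

We keep the setting and notation of \cite{Oh}. Thus $G$ is a connected simple graph with a locally finite embedding in $\mathbb{R}^2$, its dual $G^*$ is simple, and all vertex and face degrees are finite and at least $3$. Faces are closed sets, and $G$ is \emph{proper} if each of them is homeomorphic to a closed disk. We write $V(G)$, $E(G)$, $F(G)$ for the sets of vertices, edges, and faces.

The notation $S\subset G$ always refers to an induced subgraph, and $G\setminus S$ is the subgraph induced by the remaining vertices. For finite $S$, let $F(S)$ be the set of faces of $G$ having all their edges in $S$, and put $\Vol(S)=\sum_{v\in V(S)}\deg v$. Let $\partial S$ be the set of edges joining $S$ to $G\setminus S$, let $\partial_v S$ be the set of vertices of $S$ with a neighbor in $G\setminus S$, and let $\partial_e S$ be the set of edges of $S$ lying on a face not in $F(S)$. The isoperimetric constants to be compared are
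\[
\imath(G)=\inf_S\frac{|\partial S|}{\Vol(S)},\qquad
\jmath(G)=\inf_S\frac{|\partial_v S|}{|V(S)|},\qquad
\kappa(G)=\inf_S\frac{|\partial_e S|}{|F(S)|},
\]
where each infimum is over the finite $S\subset G$ for which the denominator is nonzero.

\begin{theorem}[Oh {\cite[Theorem 1]{Oh}}]\label{T}
Let $G$ be a proper planar graph as above.
\begin{enumerate}[(a)]
\item $\imath(G)>0 \iff \kappa(G^*)>0$, and $\kappa(G)>0\iff\imath(G^*)>0$.
\item $\jmath(G)>0\iff\jmath(G^*)>0$.
\item If $\jmath(G)>0$, then $\imath(G)$, $\imath(G^*)$, $\kappa(G)$, and $\kappa(G^*)$ are all positive.
\end{enumerate}
\end{theorem}

The difficulty lies in (b), which we prove in the following sharp form.

\begin{theorem}\label{T2}
Every proper planar graph $G$ as above satisfies
\begin{equation}\label{four}
\tfrac14\,\jmath(G^*)\le\jmath(G)\le 4\,\jmath(G^*),
\end{equation}
and no smaller constant can replace $4$.
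\end{theorem}

Let us compare the two proofs. In \cite[Section 4]{Oh} the isoperimetric inequality of $G^*$ is applied to a subgraph $S$ together with the faces attached to it, and these faces are counted by walking around $S$. Since the walk may return to a vertex arbitrarily often, this is done only for chains of polygons and paths. A general $S$ is then split into maximal polygons and trees, these are encoded in an auxiliary tree, the tree is cut into paths, and the estimates for the resulting chains are glued together. Tracking the constants gives $1/\jmath(G)\le 10+20/\jmath(G^*)$.

We keep Oh's idea of using the attached faces, but we do not decompose $S$. Instead we contract $G\setminus S$ to a point. If $T\subset G^*$ consists of the faces having an edge in $S$, then one elementary count, used twice with the roles of vertices and faces exchanged, gives
\[
|V(S)|\le 2|V(T)|\qquad\text{and}\qquad|\partial_v T|\le 2|\partial_v S|.
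\]
These two inequalities prove \eqref{four}.

The tools are standard. Filling the holes of a subgraph (Lemma~\ref{fill}) is also a step in \cite{Oh}, and our proof of (a) rests on the same volume estimate as the one given there. Contracting connected sets and then applying the bipartite edge bound (Lemma~\ref{count}) is a familiar device for finite planar graphs, for instance in the study of matchings \cite{NB}. Lions and Louf \cite{LL} also compare a vertex set with the faces around it, to transfer edge expansion between dual finite maps when face degrees are bounded. Finally, Oh and Seo \cite{OS} extended the duality theorem to certain graphs with several ends; see Section~\ref{Srem}. We know \cite{OS} only from its abstract and its announcement in \cite{Oh}, so the comparison above is with \cite{Oh}.

The proof of Theorem~\ref{T} is complete at the end of Section~\ref{Smain}. Section~\ref{Sex} is needed only for the sharpness of \eqref{four}.

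\section{Planar graphs}\label{S2}
Let $G$ be proper. Since $G^*$ has no loops, every edge of $G$ lies on two different faces. Hence the edges of a face are those on its boundary circle, and they form a cycle of $G$. A cycle visits each vertex at most once, so the $\deg v$ faces around a vertex $v$ are distinct. Draw $G^*$ as usual, with a vertex inside each face of $G$ and an edge $e^*$ across each edge $e$. Its faces correspond to the vertices of $G$, and by the last observation they are disks bounded by cycles. Thus $G^*$ satisfies all our assumptions and $G^{**}=G$, so the roles of $G$ and $G^*$ may always be exchanged.

We use only the following textbook facts (cf.\ \cite[Chapter 4]{Die}). Contracting a connected subgraph of a finite planar graph leaves it planar. A simple planar graph with $n$ vertices has at most $3n$ edges, and at most $2n-4$ edges if it is bipartite and $n\ge3$. In particular, every finite $S\subset G$ satisfies
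\begin{equation}\label{vol}
\Vol(S)=2|E(S)|+|\partial S|\le 6|V(S)|+|\partial S|.
\end{equation}

The next lemma expresses the fact that $G$ has one end.

\begin{lemma}\label{fill}
Every nonempty finite connected $S\subset G$ is contained in a finite connected $S'\subset G$ such that $G\setminus S'$ is connected and $\partial_v S'\subset\partial_v S$.
\end{lemma}
\begin{proof}
Take a closed round disk $K$ containing all faces with a vertex in $S$. Any two vertices outside $K$ are joined by an arc in $\mathbb{R}^2\setminus K$. The finitely many faces meeting this arc have no vertex in $S$, and their boundary cycles have a connected union, since intersecting faces share a vertex. So one component $U$ of $G\setminus S$ contains all vertices outside $K$, and $S':=G\setminus U$ is finite. Every other component of $G\setminus S$ has an edge to $S$ and none to $U$. Hence $S'$ is connected and $\partial_v S'\subset\partial_v S$.
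\end{proof}

\section{Proof of Theorem~\ref{T}(a)}
By duality it is enough to show that $\kappa(G)>0$ if and only if $\imath(G^*)>0$.

Given a finite $S\subset G$ with $F(S)\neq\emptyset$, define $T\subset G^*$ by $V(T)=F(S)$. If $e^*\in\partial T$, then $e\in\partial_e S$. Therefore
\[
|\partial_e S|\ge|\partial T|\ge\imath(G^*)\Vol(T)\ge 3\,\imath(G^*)\,|F(S)|,
\]
and $\kappa(G)\ge3\,\imath(G^*)$.

Conversely, suppose $\kappa(G)>0$ and let $T\subset G^*$ be finite and nonempty. Let $S\subset G$ be induced by the vertices of the faces in $T$, so that $V(T)\subset F(S)$. Let $W$ be the set of vertices of $G$ lying both on a face in $T$ and on a face not in $T$. Going around a vertex of $W$ we cross at least two edges $e$ with $e^*\in\partial T$, so $|W|\le|\partial T|$. Every edge of $\partial_e S$ has both ends in $W$, so $|\partial_e S|\le3|W|$ by planarity. Thus
\[
|V(T)|\le|F(S)|\le\frac{|\partial_e S|}{\kappa(G)}\le\frac{3|\partial T|}{\kappa(G)}.
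\]
Now \eqref{vol} for $G^*$ gives $\Vol(T)\le(1+18/\kappa(G))|\partial T|$, whence $\imath(G^*)>0$. \qed

\section{Contracting the complement of a finite subgraph}\label{Smain}
Let $\widehat G$ be the planar graph obtained from $G$ by placing a new vertex inside each face and joining it to all vertices of that face. We identify the vertex set of $\widehat G$ with $V(G)\cup F(G)$.

\begin{lemma}\label{count}
Let $U\subset G$ be nonempty and connected, and let $X,Y$ be disjoint finite sets of vertices of $\widehat G$ outside $U$. Suppose that, in $\widehat G$, every $x\in X$ has either three neighbors in $Y$, or two neighbors in $Y$ and one in $U$. Then $|X|\le2|Y|$.
\end{lemma}
\begin{proof}
We may assume $X\ne\emptyset$. Select three such edges at each $x\in X$. Take a finite connected subgraph of $U$ containing all their ends in $U$, and contract it to a point $u$. The selected edges now form a simple bipartite planar graph with classes $X$ and $Y\cup\{u\}$. Hence $3|X|\le2(|X|+|Y|+1)-4$.
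\end{proof}

\begin{proof}[Proof of \eqref{four}]
By duality it suffices to prove $|\partial_v S|/|V(S)|\ge\jmath(G^*)/4$ for every nonempty finite $S\subset G$. The numerator and the denominator are both additive over the components of $S$, so we may assume that $S$ is connected. If $S$ is a single vertex, the ratio is $1\ge\jmath(G^*)$. Otherwise every vertex of $S$ lies on an edge of $S$, and by Lemma~\ref{fill} we may also assume that $U:=G\setminus S$ is connected. Let $T\subset G^*$ be the subgraph whose vertices are the faces of $G$ having at least one edge in $S$. It is finite and nonempty.

Let $v\in V(S)$. If $v\notin\partial_v S$, then all the faces around $v$ belong to $T$, and there are at least three of them. If $v\in\partial_v S$, then $v$ has a neighbor in $U$, and the two faces along an edge of $S$ at $v$ belong to $T$. So Lemma~\ref{count}, with $X=V(S)$ and $Y=V(T)$, gives
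\begin{equation}\label{first}
|V(S)|\le2|V(T)|.
\end{equation}

Let $f\in\partial_v T$. Then $f$ shares an edge with a face outside $T$. This edge is not in the induced subgraph $S$, so $f$ has a vertex in $U$. But $f$ also has an edge in $S$. Follow the boundary cycle of $f$ from that edge in both directions, stopping just before reaching $U$. We stop at two distinct vertices of $\partial_v S$. So Lemma~\ref{count}, with $X=\partial_v T$ and $Y=\partial_v S$, gives
\begin{equation}\label{second}
|\partial_v T|\le2|\partial_v S|.
\end{equation}

By \eqref{first} and \eqref{second},
\[
\frac{|\partial_v S|}{|V(S)|}\ge\frac14\cdot\frac{|\partial_v T|}{|V(T)|}\ge\frac{\jmath(G^*)}{4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}(b) and (c)]
Part (b) is immediate from \eqref{four}. If $\jmath(G)>0$, then $|V(S)|\le|\partial_v S|/\jmath(G)\le|\partial S|/\jmath(G)$ for every finite $S\subset G$, so $\imath(G)>0$ by \eqref{vol}. By (b) the same argument applies to $G^*$, so $\imath(G^*)>0$. Finally $\kappa(G)>0$ and $\kappa(G^*)>0$ by (a).
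\end{proof}

\section{Sharpness of the constant}\label{Sex}
Fix an integer $k\ge4$ and put $p=2k^2$. We start from the tiling of the hyperbolic plane by regular $p$-gons with $p$ of them at each vertex, regarded as a graph in $\mathbb{R}^2$. Since $p$ is even, some geodesic line is a union of edges $[o_n,o_{n+1}]$, $n\in\mathbb{Z}$. Let $f_n,g_n$ be the two faces along $[o_n,o_{n+1}]$. The tiles are convex polygons with angles less than $\pi$, so the pairs $\{f_n,g_n\}$ are mutually disjoint.

Replace each edge $[o_n,o_{n+1}]$ by a \emph{ladder}, consisting of two paths
\[
o_n,a_1^n,\dots,a_k^n,o_{n+1}\qquad\text{and}\qquad o_n,b_1^n,\dots,b_k^n,o_{n+1}
\]
and the rungs $[a_i^n,b_i^n]$, $1\le i\le k$. Call the resulting graph $G_k$. In the dual, the edge $[f_n,g_n]$ is replaced by a path of $k+1$ new vertices, each joined once to $f_n$ and once to $g_n$. Thus $G_k$ satisfies all our assumptions, and the old vertices of $G_k^*$ have degree at least $p$.

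The union of $m$ consecutive ladders has $2km+m+1$ vertices, of which only $m+1$ are boundary vertices. Letting $m\to\infty$ gives
\begin{equation}\label{upper}
\jmath(G_k)\le\frac1{2k+1}.
\end{equation}

Next let $T\subset G_k^*$ be finite and nonempty, and let $Z$ be the set of vertices of $T$ that are old or belong to $\partial_v T$. An old vertex in $V(T)\setminus\partial_v T$ has at least $p$ neighbors in $T$. Since $2|E(T)|\le6|V(T)|$, we get $|Z|\le|\partial_v T|+6|V(T)|/p$. A vertex in $V(T)\setminus Z$ is a face of the $n$th ladder for some $n$, and its neighbors $f_n,g_n$ lie in $T$, hence in $Z$. At most $|Z|/2$ values of $n$ can occur, so
\[
|V(T)|\le|Z|+\frac{k+1}2|Z|\le\frac{k+3}{2}\Bigl(|\partial_v T|+\frac{6}{p}|V(T)|\Bigr).
\]
Consequently
\begin{equation}\label{lower}
\jmath(G_k^*)\ge\frac2{k+3}-\frac3{k^2}>0.
\end{equation}
By \eqref{four}, \eqref{upper}, and \eqref{lower}, the ratio $\jmath(G_k)/\jmath(G_k^*)$ tends to $1/4$ as $k\to\infty$. This finishes the proof of Theorem~\ref{T2}.

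\section{Further remarks}\label{Srem}
The same argument applies to the two kinds of graphs with several ends considered in \cite{OS}. Let $G$ be an infinite graph satisfying our assumptions, except that it is embedded locally finitely in a domain of the sphere instead of $\mathbb{R}^2$. Its faces are still closed disks bounded by cycles.

Suppose first that $G\setminus S$ has at most $k$ infinite components for every finite $S$. In place of Lemma~\ref{fill}, add the finite components of $G\setminus S$ to $S$, and in Lemma~\ref{count} contract within each infinite component separately. The conclusion of that lemma becomes $|X|\le2(|Y|+k)-4\le2k|Y|$ for $X\neq\emptyset$, and we obtain $\jmath(G)\ge\jmath(G^*)/(4k^2)$.

Suppose instead that $G$ is \emph{normal}, meaning that two distinct faces meet in at most one vertex or one edge. Given any finite $S$ with an edge, define $T$ as in Section~\ref{Smain}. Lemma~\ref{count} gives $|V(S)\setminus\partial_v S|\le2|V(T)|$ without any contraction. Inside each $f\in\partial_v T$, draw an arc joining the two vertices of $\partial_v S$ found in the proof of \eqref{second}. By normality no pair of vertices is joined more than twice, so $|\partial_v T|\le6|\partial_v S|$ by planarity. Hence $\jmath(G)\ge\jmath(G^*)/(12+\jmath(G^*))$, whatever the number of ends.

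\begin{thebibliography}{9}
\bibitem{Die}
R. Diestel, \emph{Graph theory}, 5th ed., Graduate Texts in Mathematics 173, Springer, Berlin, 2017.

\bibitem{LL}
T. Lions and B. Louf, \emph{Large expander subgraphs in high genus triangulations}, preprint (2026), arXiv:2602.14984.

\bibitem{NB}
T. Nishizeki and I. Baybars, \emph{Lower bounds on the cardinality of the maximum matchings of planar graphs}, Discrete Math. 28 (1979), 255--267.

\bibitem{Oh}
B.-G. Oh, \emph{Duality properties of strong isoperimetric inequalities on a planar graph and combinatorial curvatures}, Discrete Comput. Geom. 51 (2014), 859--884. Numbering refers to arXiv:1307.8033.

\bibitem{OS}
B.-G. Oh and J. Seo, \emph{Strong isoperimetric inequalities and combinatorial curvatures on multiply connected planar graphs}, Discrete Comput. Geom. 56 (2016), 558--591.

\bibitem{Woe}
W. Woess, \emph{A note on tilings and strong isoperimetric inequality}, Math. Proc. Cambridge Philos. Soc. 124 (1998), 385--393.
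\end{thebibliography}
\end{document}
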